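# Exact symmetry breaking and existence of ground states in the nonlinear Schrödinger equation on star graphs with inhomogeneities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cubic nonlinear Schrödinger equation on a star graph with $N\ge3$ edges, each carrying an attractive Dirac delta at distance $a$ from the vertex. For $N=3$ and large $a$, Rusin and Susanto predicted a transcritical symmetry-breaking bifurcation from a coupled mode approximation. We prove that it occurs for every $N$ and $a$, locate it exactly, and find all the bifurcating branches. We then show that the ground state never reaches this bifurcation: it loses its symmetry once, discontinuously, at a strictly smaller mass. The masses without a ground state form at most one interval, whose upper end is explicit. For three edges, ground states exist at every mass if and only if $a$ exceeds an explicit critical distance $a_3\approx0.1207$.

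## 1. Introduction

A focusing nonlinearity can destroy the symmetry that a ground state inherits from its potential. In a double well on the line this happens through a pitchfork bifurcation [3]. For two delta wells, Jackson and Weinstein [2] found the threshold separation at each fixed frequency by a phase plane argument.

On a graph, ground states may also fail to exist. For a star with a delta interaction at the vertex, the symmetric state is a ground state only up to a threshold mass [4], although it is stable at every mass [5]. With a potential, ground states exist for small mass [6]. For continuous attractive potentials, Adami, Gallo and Spitzkopf [7] showed that they also exist for large mass and may be absent in between. They left a detailed study of non-existence open.

Rusin and Susanto [1] placed a delta well on each edge of a three-edge star. Using a three-mode reduction, whose validity they assumed, they found a transcritical bifurcation for $a\gg1$ and estimated its location. Such bifurcations are generic under permutation symmetry [10] and occur on other graphs [9]. Three problems were left open in [1]: more edges, the range $a<1$ where the reduction is unavailable, and the limit $a\to0$.

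In this paper we treat all three without approximation. The degeneracy condition behind Theorem 1 is the double-well condition of [2]. We show that it is met exactly once along the stable branch at fixed $a$, and we determine the bifurcation for $N\ge3$. Theorems 2 and 3, on ground states, are the main new results.

Section 2 gives the model and the theorems. Section 3 constructs the symmetric branch, and Section 4 treats its stability and bifurcation. Section 5 concerns ground states. Section 6 compares with [1], and Section 7 concludes.

## 2. Mathematical model

Let $G$ consist of $N\ge3$ half-lines joined at $x=0$. We consider
$$i\partial_tu_k=-u_k''+\omega u_k-|u_k|^2u_k-\delta(x-a)u_k,\qquad k=1,\dots,N,\tag{1}$$
with $u$ continuous at the vertex and $\sum_k u_k'(0)=0$. The flow is globally well posed in $H^1(G)$ [6]. It conserves the mass $m=\|u\|_2^2$ and the energy
$$E(u)=q(u)-\tfrac12\|u\|_4^4,\qquad q(u)=\|u'\|_2^2-\sum_k|u_k(a)|^2 .$$

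A *state* is a positive equilibrium of (1) in $H^1(G)$. It is *symmetric* if all $u_k$ coincide. Let $e(m)$ be the infimum of $E$ at mass $m$. A *ground state* is a minimizer. Up to a constant phase it is a state for some $\omega$, and we always fix the phase in this way. The number $\omega_0$ below is the linear threshold of Section 3.1.

**Theorem 1.** *For every $a>0$ the equation*
$$a=A(\tau):=\int_0^1\frac{ds}{\sqrt{\tau(9\tau-4)-2\tau(3\tau-1)s^2+(\tau-1)^2s^4}}$$
*has a unique root $\tau_*>1/2$. Put $\omega_*=3\tau_*^2-\tau_*$.*

*(a) A smooth branch of symmetric states $\Phi_\omega$, $\omega_0<\omega\le\omega_*$, bifurcates from zero. Its mass increases strictly to a value $m_*$, and it is orbitally stable for $\omega<\omega_*$. Every other symmetric state is linearly unstable.*

*(b) Near $(\Phi_{\omega_*},\omega_*)$ the asymmetric states form exactly $2^{N-1}-1$ curves, one for each splitting of the edges into groups of sizes $j$ and $N-j$. On such a curve, $u_k'(0)$ equals $(N-j)\varepsilon$ on the first group and $-j\varepsilon$ on the second, and*
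$$\omega=\omega_*-C(N-2j)\varepsilon+O(\varepsilon^2),\qquad C=C(a)>0 .$$
*The curve is thus transcritical unless $N=2j$. All these states are linearly unstable for small $\varepsilon\neq0$.*

**Theorem 2.** *For every $a>0$ there is $m_s\in(0,m_*)$ with the following properties.*

*(a) For $m\le m_s$ the state $\Phi_\omega$ of mass $m$ is a ground state. For $m<m_s$ it is the only one.*

*(b) For $m>m_s$ no ground state is symmetric. An asymmetric ground state coincides on $N-1$ edges and is strictly larger, for $x>0$, on the remaining edge.*

*(c) No sequence of asymmetric ground states converges in $H^1(G)$ to a symmetric function.*

Let $\Gamma$ be the set of masses with no ground state. With $\nu=(N-2)/N$, define
$$\alpha(y)=\frac{\nu y}{\cosh y+\sqrt{\cosh^2y-2\nu\sinh y}},\qquad J=\{\mu>0:\ \alpha(2a\mu)\ge a\}.$$

**Theorem 3.** *(a) Either $\Gamma$ is empty, or it is an interval contained in $4J$ whose largest element is $4\max J$.*

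*(b) There is $a_N\in(0,1/2]$ such that $\Gamma\ne\emptyset$ for $a<a_N$ and $\Gamma=\emptyset$ for $a>a_N$.*

*(c) For $N=3$, $\Gamma\neq\emptyset$ if and only if $a\le a_3=\max_{y>0}\alpha(y)\approx0.1207$.*

*(d) For small $a$, $\Gamma=(m_s,4\max J]$. As $a\to0$,*
$$m_s\to m_c:=\frac{4N\big(3+\sqrt{3(N^2-1)}\big)}{N^2-4},\qquad 4\max J\sim\frac2a\ln\frac1a .$$

## 3. Exact reduction

### 3.1. Linear states

The lowest eigenvalue of $q$ is $-\omega_0=-\kappa_0^2$, where $2\kappa_0-1=e^{-2a\kappa_0}$. It is simple, with a positive symmetric eigenfunction. Testing with this eigenfunction shows that $\omega>\omega_0$ for every state, and that $e(m)<-\omega_0m$.

For $\theta\in\mathbb R$ set
$$r(\theta)=e^{-2a\theta}\sum_{n\ge0}\Big(\int_0^ae^{-2\theta x}dx\Big)^n\in(0,\infty].$$
This function is decreasing and convex, and strictly so where it is finite.

**Lemma 4.** *If $\vartheta(x)\ge\theta$ on $[0,a]$ and $r(\theta)<\infty$, then*
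$$\int_0^a(v'+\vartheta v)^2dx-v(a)^2\ge-r(\theta)\,v(0)^2 .$$
*For $\vartheta\equiv\theta$ and $v(0)=1$, the infimum of the left side is $-r(\theta)$, finite or not.*

*Proof.* Let $w(x)=\exp(-\int_x^a\vartheta)\le e^{-\theta(a-x)}$. Then $v(a)=w(0)v(0)+\int_0^aw\,(v'+\vartheta v)$. The Cauchy–Schwarz inequality gives
$$v(a)^2\le \frac{w(0)^2v(0)^2}{1-\|w\|_2^2}+\int_0^a(v'+\vartheta v)^2 .$$
For the infimum, take $v'+\theta v$ to be a multiple of $w$. ∎

We claim that
$$J=\{\mu>0:\ r(-\mu)+(N-1)r(\mu)\le(N-2)\mu\}.\tag{2}$$
Put $y=2a\mu$. Then $r(-\mu)$ is finite exactly when $2\mu>e^y-1$. In that case, clearing denominators turns the inequality into $2\nu\mu^2-2\mu\cosh y+\sinh y\ge0$. This quadratic in $\mu$ is negative at $(e^y-1)/2$. So the condition says that $\mu$ is at least the larger root, which is $\alpha(y)\ge a$. By convexity, $J$ is a compact interval, possibly empty.

### 3.2. Formulation on one edge

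A *profile* is a positive $H^1(\mathbb R_+)$ solution of the stationary equation on one edge, with no condition at $0$. Write
$$\kappa=\sqrt\omega,\quad \rho=u^2,\quad z=u'/u,\quad \tau=-z(a^+),\quad \rho_0=\rho(0),\quad\rho_a=\rho(a).$$
For $x>a$ a profile is a translate of $\sqrt2\kappa\operatorname{sech}\kappa x$. Hence $|\tau|<\kappa$ and
$$\rho_a=2(\omega-\tau^2),\qquad\int_a^\infty\rho=2(\kappa-\tau),\qquad\int_a^\infty\rho^2=\tfrac43(\kappa-\tau)^2(2\kappa+\tau).\tag{3}$$
The jump condition is $z(a^-)=1-\tau$. The first integral $H=u'^2-\omega u^2+u^4/2$ vanishes for $x>a$ and equals $(1-2\tau)\rho_a$ on $(0,a)$. For $x\neq a$,
$$z'=\omega-\rho-z^2=-\frac\rho2-\frac H\rho,\qquad z''=2z(z^2-\omega),\qquad(z\rho)'=H+2\omega\rho-\tfrac32\rho^2 .\tag{4}$$

For a state, testing the equation with $u$ and integrating the first integral give
$$E=\tfrac12\|u\|_4^4-\omega m,\qquad 3E=-\omega m-\sum_k\rho_k(a)\big(1+a(2\tau_k-1)\big).\tag{5}$$

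The linearization at a profile has the form
$$Q_u(v)=\int_0^\infty\big(v'^2+(\omega-3u^2)v^2\big)-v(a)^2 .$$
Call $u$ *minimal* if $Q_u\ge0$ on $H^1_0(\mathbb R_+)$. Call it *strictly minimal* if $Q_u$ is positive definite there, in which case it is coercive. A null vector of a nonnegative form solves the linearized equation, so it cannot vanish on an interval unless it is zero.

The next lemma is the standard comparison for convex nonlinearities [13].

**Lemma 5.** *Let $u,v$ be profiles with the same $\omega$. If $u$ is minimal and $v(0)\ge u(0)$, then $v\equiv u$ or $v>u$ on $(0,\infty)$.*

*Proof.* Test the difference of the equations with $w=(u-v)_+\in H^1_0$. This gives $Q_u(w)=\int(uv+v^2-2u^2)w^2$, which is negative unless $w=0$. So $v\ge u$. An interior zero of $v-u$ is then a double zero, and forces $v\equiv u$. ∎

### 3.3. Symmetric equilibrium solutions

Let $u$ be a minimal profile with $u'(0)=0$. It is unique for its frequency, because two such profiles would be ordered, while Green's formula gives $\int uv(u^2-v^2)=0$.

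The linearized equation has no nonzero $H^1$ solution with $\psi'(0)=0$. Otherwise $v=u-u(0)\psi/\psi(0)\in H^1_0$ would have $Q_u(v)=Q_u(u)=-2\int u^4<0$. So $u$ continues smoothly and locally uniquely in $\omega$, and in the value of $u'(0)$.

Away from $a$, $u'$ solves the linearized equation. A zero of $u'$ on $[a^+,\infty)$ would give a null vector vanishing on an interval, so $\tau>0$. Likewise $u'\ne0$ on $(0,a^-]$, unless $u$ is constant there. Accordingly, on $[0,a]$ we put
$$s=z/(1-\tau)\quad(\tau\ne1),\qquad s=\sin2x/\sin2a\quad(\tau=1).$$
In the second case $\rho\equiv\omega=2$ on $[0,a]$, and minimality gives $2a<\pi$. In both cases $s>0$ on $(0,a]$, $s(0)=0$, $s(a)=1$, and $us$ solves the linearized equation. With $\beta=s'(a)$, (4) gives
$$\omega=\tau^2+2\tau-1+(\tau-1)\beta,\qquad s''=2s\big((1-\tau)^2s^2-\omega\big).\tag{6}$$

Let $\chi=us$ on $[0,a]$ and $\chi=-u'/\tau$ beyond $a$. This function is continuous and positive for $x>0$. For $v\in H_0^1$,
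$$Q_u(v)=\int_0^\infty\chi^2\big|(v/\chi)'\big|^2+\Big(\beta-\frac{\rho_a}{2\tau}\Big)v(a)^2,\qquad\beta-\frac{\rho_a}{2\tau}=\frac d\tau,\qquad d:=\beta-2\tau+1.\tag{7}$$
Thus $d\ge0$, and $u$ is strictly minimal exactly when $d>0$. In particular $\beta>0$, so $\omega>\tau^2$ and (6) force $\tau>1/2$.

Since $(\rho s')'=-2\rho^2s<0$, we have $s'>0$. Then $|z|\le|1-\tau|<\kappa$, so $s$ is concave. It follows that
$$s\ge x/a,\qquad a\beta\le1,\qquad a\rho_a\le2\tau.\tag{8}$$
Integrating (6) gives
$$a=\int_0^1\Pi^{-1/2}ds,\qquad\Pi=\beta^2+2\omega(1-s^2)-(\tau-1)^2(1-s^4).\tag{9}$$

**The degenerate profile.** If $d=0$, then $\omega=3\tau^2-\tau$ and (9) becomes $a=A(\tau)$. The radicand in $A$ equals $(1-s^2)^2/4$ at $\tau=1/2$. For $\tau>1/2$ its $\tau$-derivative is
$$2\tau(3-s^2)^2-2(2-s^2+s^4)>5-4s^2-s^4\ge0 .$$
So $A'<0$, and $A$ decreases from $\infty$ to $0$. This gives the unique root $\tau_*$.

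Conversely, take $\tau=\tau_*$, $\beta=2\tau_*-1$, and solve $s'=\sqrt\Pi$ with $s(0)=0$. Continue the tail (3) backwards through $a$. Its logarithmic derivative solves the same Cauchy problem at $a$ as $(1-\tau)s$, so the two agree. We obtain a profile with $u'(0)=0$, which is minimal with $d=0$ by (7).

Along its continuation, with dots denoting $\omega$-derivatives, we have $\dot d(\omega_*)\ne0$. Otherwise $\dot\beta=2\dot\tau$, and (9) gives $A'(\tau_*)\dot\tau=0$. Then $\dot\tau=\dot\beta=0$, which contradicts (6).

**The branch.** Let $\Omega$ be the open set of frequencies with a strictly minimal profile satisfying $u'(0)=0$. Bifurcation from the simple eigenvalue [15] shows that $\Omega$ contains a right neighbourhood of $\omega_0$.

Suppose $\omega_n\in\Omega$ and $\omega_n\to\omega>\omega_0$. Along a subsequence $\tau_n\to\tau\in[1/2,\kappa]$. If $\tau=\kappa$, then $u_n/u_n(a)$ tends to a nonnegative linear eigenfunction, which forces $\omega=\omega_0$. So $\tau<\kappa$, and the profiles converge to a minimal one. Hence $\omega\in\Omega$ or $\omega=\omega_*$.

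Therefore $(\omega_0,\omega_*)\subset\Omega$, and these profiles converge to the degenerate one. This gives $\dot d(\omega_*)<0$. If $\Omega$ met $(\omega_*,\infty)$, it would contain that whole interval. The corresponding profiles would then lie on the continuation through $\omega_*$, where $d<0$, a contradiction.

So minimal profiles with $u'(0)=0$ exist exactly for $\omega_0<\omega\le\omega_*$. They define $\Phi_\omega$.

## 4. Stability near the nonlinear bound states

At a state, the operator $L_-$ is nonnegative with kernel spanned by $u$. The operator $L_+$ has the form $Q=\sum_kQ_{u_k}$. We use two standard criteria.

- If $L_+$ has one negative eigenvalue and no kernel, and $\dot m>0$, then the state is orbitally stable [11].
- If $L_+$ has at least two negative eigenvalues, then the linearized flow has a positive eigenvalue [12].

### 4.1. Symmetric states: proof of Theorem 1(a)

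A non-minimal symmetric state has a negative direction on each edge, so it is unstable.

At $\Phi_\omega$, the operator $L_+$ splits into one Neumann problem and $N-1$ Dirichlet problems. For $\omega<\omega_*$ it therefore has exactly one negative eigenvalue and no kernel. It remains to show that $\dot m>0$.

Let $b_1,b_2\in(0,1)$ be the averages of $1-s^2$ and $1-s^4$ with weight $\Pi^{-3/2}$. Differentiating (9) and (6) gives
$$\beta\dot\beta+b_1=(\tau-1)b_2\dot\tau,\qquad1=(2\tau+2+\beta)\dot\tau+(\tau-1)\dot\beta .$$
Hence
$$\dot\tau=\frac{\beta+(\tau-1)b_1}{\beta(2\tau+2+\beta)+(\tau-1)^2b_2}.$$
Since $\beta(2+\beta)\ge4\tau^2-1>2\tau(\tau-1)b_1$, we get $2\tau\dot\tau<1$, that is, $\dot\rho_a>0$. Moreover,
$$\dot H=-(2\tau-1)\dot\rho_a-2\rho_a\dot\tau=-2(2\tau-1)+4(1-\tau)d\,\dot\tau .$$
The first expression is negative if $\dot\tau\ge0$. If $\dot\tau<0$, then $\tau<1$ and the second is negative. Differentiating (5) and using $\dot E=-\omega\dot m$, we find
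$$2\omega\dot m=m+N(\dot\rho_a-a\dot H)>0.\qquad∎$$

### 4.2. Asymmetric states: proof of Theorem 1(b)

Let $U(y,\omega)$ be the profile near the degenerate one with $U'(0)=y$. Put $h(y,\omega)=U(0)$ and $\psi=\partial_yU$. Nearby states correspond to solutions of
$$h(y_1,\omega)=\dots=h(y_N,\omega),\qquad\sum_ky_k=0 .$$

At $y=0$, the Wronskian of $\psi$ and $\chi$ on $(0,a)$ gives $h_y\,\chi'(0)=\psi(a)U(a)\,d/\tau$. At $(0,\omega_*)$ we thus have $h_y=0$, $\psi=\chi/\chi'(0)>0$, and $h_{y\omega}<0$. Differentiating the equation twice in $y$ and pairing with $\psi$ gives
$$h_{yy}=-6\int U\psi^3<0 .$$

So $h$ is locally strictly concave in $y$, and the $y_k$ take at most two values. These must be of the form $(N-j)\varepsilon$ and $-j\varepsilon$. The remaining equation, divided by $N\varepsilon$, is
$$h_{y\omega}(\omega-\omega_*)+\tfrac12h_{yy}(N-2j)\varepsilon+O\big(\varepsilon^2+(\omega-\omega_*)^2\big)=0 .$$
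The implicit function theorem yields one curve for each splitting, with $C=h_{yy}/(2h_{y\omega})$.

After exchanging the groups, we may take $\varepsilon>0$. Then $\psi_k(0)=\mp\frac N2|h_{yy}|\varepsilon+O(\varepsilon^2)$, with the minus sign on the first group. On those $j$ edges $\psi_k$ has a zero in $(0,a)$, so the profile is not minimal. This gives two negative directions if $j\ge2$.

If $j=1$, the function $\Psi_k=\psi_k/\psi_k(0)$ lies in $H^1(G)$. It is $Q$-orthogonal to all functions vanishing at the vertex, and
$$Q(\Psi)=-\sum_k\frac1{\psi_k(0)}=-\frac{2(N-2)}{N|h_{yy}|\varepsilon}+O(1)<0 .$$
This is a second negative direction. ∎

## 5. Ground states

### 5.1. Existence criterion and shape

For real $v\in H^1(\mathbb R_+)$ put $\sigma(x)=\frac12\int_x^\infty v^2$. A completion of the square of Bogomolny type gives, for every $\theta$,
$$\int\big(v'^2-\tfrac12v^4\big)=\int\big(v'+(\theta-\sigma)v\big)^2+(\theta-\sigma(0))v(0)^2-\tfrac23\big[\theta^3-(\theta-\sigma(0))^3\big].\tag{10}$$

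A soliton sent to infinity shows that $e(m)\le-m^3/48$. As in [7, 8], *strict inequality implies that a ground state exists*. Indeed, let a minimizing sequence converge weakly to $u$, of mass $m'$. Apply the Brezis–Lieb lemma, and apply (10) with $\theta=\sigma(0)/2$ to the remainder on each edge. This gives
$$e(m)\ge E(u)-\frac{(m-m')^3}{48}\ge\frac{m'}me(m)-\frac{(m-m')^3}{48}.$$
If $m'<m$, it follows that $e(m)\ge-m^3/48$. If $m'=m$, then $u$ is a minimizer.

The function $e(m)/m=\inf_{\|v\|_2=1}\big(q(v)-\frac m2\|v\|_4^4\big)$ is concave and strictly decreasing, so $e$ is continuous. Comparing minimizers at two masses shows that $\|u\|_4^4/m^2$ is nondecreasing in $m$. By (5), *a ground state of larger mass has a larger frequency*.

At a ground state, $Q\ge0$ on $u^\perp$, so at most one edge is non-minimal. By Lemma 5, *$N-1$ edges coincide, and the last is equal to them or strictly larger*. In particular, a symmetric ground state is some $\Phi_\omega$.

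Every state satisfies
$$\|u'\|_2^2+\omega m=\|u\|_4^4+\sum_ku_k(a)^2\le2\sqrt m\,(m+1)\|u'\|_2 .$$
Hence
$$\omega\le(m+1)^2,\qquad\|u\|_\infty^2\le4m(m+1).\tag{11}$$

For small $m$, a ground state exists because $e(m)<-\omega_0m$. The linear form at $\omega_0$ is coercive on $H^1_0$, so by (11) all its edges are minimal. It is therefore symmetric.

On the other hand, $\Phi=\Phi_{\omega_*}$ is not a ground state. Take $\Psi=(N-1,-1,\dots,-1)\chi$, which lies in $\ker L_+$ and is orthogonal to $\Phi$. Let $u_\varepsilon=(1-\varepsilon^2\|\Psi\|_2^2/m_*)^{1/2}\Phi+\varepsilon\Psi$. This function has mass $m_*$, and
$$E(u_\varepsilon)-E(\Phi)=-2N(N-1)(N-2)\,\varepsilon^3\int_0^\infty\Phi_1\chi^3+O(\varepsilon^4).$$

So there is a largest $\omega_s$ for which $\Phi_{\omega_s}$ is a ground state, and $\omega_s<\omega_*$. Let $m_s$ be its mass.

### 5.2. A single transition

To exclude a return of symmetry, we need a monotonicity property of the branch. For the profile of $\Phi_\omega$, write
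$$M=\int_0^\infty\rho,\qquad F(x)=\int_0^x\rho^2,\qquad P=F(\infty),\qquad p=F(x)/P\in[0,1).$$

**Lemma 6.** *Regard $I_\omega=\rho^3/P^2$ as a function of $p$. For almost every $p$, it is strictly decreasing in $\omega\in(\omega_0,\omega_*)$.*

*Proof.* The function $I_\omega(p)$ is locally Lipschitz. So it suffices to show that $\partial_\omega I<0$ when $x\ne0,a$ and $\omega\ne2$. In particular $\tau\ne1$.

Put $\ell=1+a(2\tau-1)$ and $\rho_1=2\omega-\rho_0$. On $(0,a)$ we have $2|H|=\rho_0\rho_1$. By (5),
$$\tfrac32P=2\omega M-\rho_a\ell.\tag{12}$$

*Step 1: an equation for $\partial_\omega I$.* The function $g=\partial_\omega\ln u$ is $C^1$ and grows at most linearly. It satisfies $(\rho g')'=\rho-2\rho^2g$ and $g'(0)=0$. Hence $c:=\dot P/P=2M/P$.

Let $\xi=\partial_\omega x$ at fixed $p$, so that $\rho^2\xi=\int_0^x\rho^2(c-4g)$. Then
$$\partial_\omega\ln I=6\zeta,\qquad\zeta=g+z\xi-c/3,\qquad\xi'=-c/3-4\zeta .$$
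Using (4), for $x\neq a$,
$$\rho^{-1}(\rho^2\zeta)'=\int_0^x\rho-\tfrac c2F-H\xi-\tfrac c3z\rho .$$
The right side vanishes at $0$ and at $\infty$. Its derivative is $4H\zeta-\gamma\rho$, where
$$\gamma=\tfrac23c\omega-1=\frac{2\rho_a\ell}{3P}>0 .$$
Thus $Y=-\zeta/\gamma$ solves
$$\big(\rho^{-1}(\rho^2Y)'\big)'=4HY+\rho,\qquad Y'(0)=0.\tag{13}$$
We must show that $Y>0$.

For $x>a$, integration gives $\rho^2Y=\frac12(\int_x^\infty\rho)^2>0$. At $a$ we have $\zeta(a^-)-\zeta(a^+)=\xi(a)=-ca/3-4\int_0^a\zeta$. By (3), this becomes
$$\Lambda[Y]:=Y(a^-)+4\int_0^aY=K:=\frac{aM}{\rho_a\ell}+\frac1{2(\kappa+\tau)^2}.$$

On $(0,a)$, the solutions of (13) form an affine line. We exhibit two of them, $Y_0>0$ and $Y_1\ge0$, with $\Lambda[Y_0]<K<\Lambda[Y_1]$. Then $Y$ is a strict convex combination of the two, and the lemma follows.

*Step 2: the solution $Y_1$.* By (4), the function $Y_1=(1-3zF/\rho^2)/(2\omega)$ solves (13). It is positive if $\tau>1$, since then $z<0$.

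If $\tau<1$, then $z,z'>0$ and $z'-z^2$ is decreasing. We have
$$\Big(\frac{z\rho^2}{2z^2+z'}\Big)'=\rho^2\Big(1+\frac{2z^2(2z^2+\rho)}{(2z^2+z')^2}\Big)\ge\rho^2 .$$
So $F\le\rho^2/(3z)$ as long as $z'\ge z^2$. Afterwards $(\rho^2/(3z))'\ge\rho^2$, and the bound persists. Thus $Y_1\ge0$.

From $(F/\rho^2)'=1-4zF/\rho^2$, (3) and (12), we obtain
$$2\omega\Lambda[Y_1]=a+\frac\omega{(\kappa+\tau)^2}+\frac{3\tau P}{\rho_a^2},\qquad2\omega K=a+\frac\omega{(\kappa+\tau)^2}+\frac{3aP}{2\rho_a\ell}.$$
By (8), $K<\Lambda[Y_1]$.

*Step 3: the solution $Y_0$.* Let $Y_0$ be the solution with $Y_0(0)=0$, and put $Z=\rho^2Y_0$. Since $(s'/\rho)'=4Hs/\rho^2$,
$$\frac{sZ'-s'Z}\rho=\int_0^x\rho s .$$
So $Z/s$ increases from $0$, and $Y_0>0$. Evaluate this identity at $a$, using $Z'/\rho=\int_0^x(\rho+4HY_0)$ and $\beta\rho_a\ge|H|$. This gives
$$\int_0^a\rho(1-s)=\beta\rho_aY_0(a)+4|H|\int_0^aY_0\ge|H|\,\Lambda[Y_0].$$

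The function $(\rho-\rho_0)/(2z)$ vanishes at $0$ and equals $\int_0^a\rho s$ at $a$. Its derivative is $\rho-\rho_0/2+(\rho-\rho_0)^2/(4z^2)$. Hence $\int_0^a\rho(1-s)\le a\rho_0/2$, and so $\Lambda[Y_0]\le a/\rho_1$. It remains to show that $\rho_1K>a$.

*Case $\tau>1$.* Here $\rho\ge\rho_a$ on $[0,a]$, so $M\ge2(\kappa-\tau)+a\rho_a>2(\kappa-\tau)\ell$. With (8),
$$\rho_aK=\frac{aM}\ell+\frac{\kappa-\tau}{\kappa+\tau}>2a(\kappa-\tau)+\frac{a(\kappa-\tau)^2}\tau=\frac{a\rho_a}{2\tau}.$$
By (6), $\omega-2\tau^2=(\tau-1)(\beta-\tau+1)>0$. Now $\rho_1$ is the smaller root of $X^2-2\omega X+2|H|$. At $X=2\tau<\omega$, this polynomial equals $4(\tau-1)(\omega-2\tau^2)>0$. Hence $\rho_1>2\tau$, and $\rho_1K>a$.

*Case $\tau<1$.* Here $\rho\ge\rho_0$ on $[0,a]$. By (12) and (3),
$$\rho_1M-\rho_a\ell=\tfrac32P-\rho_0M\ge\int_a^\infty\big(\tfrac32\rho^2-\rho_a\rho\big)=-2\tau(\kappa-\tau)^2 .$$
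Therefore
$$2(\kappa+\tau)^2(\rho_1K-a)\ge\rho_1-a\tau\rho_a/\ell .$$
The inequality $z'(a^-)>0$ means that $\rho_0\rho_1>\rho_a^2$. With (8), this gives
$$\frac{\rho_1}{\rho_a}>\frac{\rho_a}{\rho_0}=e^{2\int_0^az}\ge1+a(1-\tau).$$
Finally, $(1+a(1-\tau))\ell>a\tau$. So $\rho_1K>a$. ∎

**Proof of Theorem 2.** Put $q_\omega(v)=q(v)+\omega\|v\|_2^2$. A ground state $u$ of frequency $\omega$ minimizes $q_\omega(v)/\|v\|_4^2$ (compare [14]). Indeed, for $v$ of the same mass,
$$q_\omega(v)\ge\tfrac12\big(\|u\|_4^4+\|v\|_4^4\big)\ge\|u\|_4^2\|v\|_4^2 ,$$
with equality at $v=u$.

Write $v=\Phi_\omega f$ and use the variable $p$ on each edge. Then $\Phi_\omega$ minimizes the quotient if and only if
$$\sum_k\int_0^1\big(I_\omega\,(\partial_pf_k)^2+f_k^2\big)dp\ge\sqrt N\Big(\sum_k\int_0^1f_k^4\,dp\Big)^{1/2}\tag{14}$$
for all $f$ continuous at the vertex. Truncation reduces this to bounded $f$.

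Inequality (14) holds at $\omega_s$. By Lemma 6 it holds for each $\omega<\omega_s$, with equality only for constant $f$. So, up to scalars, $\Phi_\omega$ is the only positive minimizer of the quotient.

By (5), along the branch
$$\frac{d}{d\omega}\frac{E}{m^3}=\frac{N\rho_a\ell\,\dot m}{m^4}>0 .$$
Hence $e(m)<-m^3/48$ for $m<m_s$, and a ground state exists. Its frequency $\omega$ is below $\omega_s$, so it equals $\Phi_\omega$. This proves (a). Part (b) was shown in Section 5.1.

For (c), asymmetric ground states have mass at least $m_s$. A symmetric limit would therefore be $\Phi_{\omega_s}$, and the frequencies would converge. Since $\omega_s<\omega_*$, its profile is strictly minimal. All nearby profiles are then minimal too, and Lemma 5 makes the approximating states symmetric. This is a contradiction. ∎

### 5.3. The interval of non-existence

Throughout, $m=4\mu$, so that the soliton has frequency $\mu^2$ and energy $-\frac43\mu^3$.

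**Lemma 7.** *If $\mu\notin J$, then a ground state of mass $4\mu$ exists.*

*Proof.* By (2) and Lemma 4, there are functions $v_k$ on $[0,a]$ with $v_k(0)=1$ and
$$T:=(N-2)\mu+\int_0^a(v_1'-\mu v_1)^2+\sum_{k\ge2}\int_0^a(v_k'+\mu v_k)^2-\sum_kv_k(a)^2<0 .$$
Taking absolute values and perturbing, we may assume $v_1(a)>0$.

Extend $\varepsilon v_k$ continuously beyond $a$. For $k\ge2$ use a multiple of $e^{-\mu x}$. For $k=1$ use $\sqrt2\mu\operatorname{sech}\mu(x-X)$ with $X>a$. The resulting function has mass $4\mu+O(\varepsilon^2)$, and
$$E+\mu^2\|u\|_2^2=\tfrac83\mu^3+\varepsilon^2T+O(\varepsilon^4).$$
Multiplying by a constant to restore the mass changes this quantity by $O(\varepsilon^4)$, because the soliton is a critical point of it. Hence $e(4\mu)<-\frac43\mu^3$. ∎

**Lemma 8.** *If $\mu\in J$, then every state of mass $4\mu$ has $\omega<\mu^2$.*

*Proof.* Suppose $\kappa\ge\mu$. On an edge, take $\sigma$ as in (10), and for $0\le x\le a$ put
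$$\vartheta=\kappa-\sigma,\qquad D=z+\vartheta,\qquad W=\kappa^2-\vartheta^2-\rho/2 .$$
By (3), $D(a)=1$ and $W(a)=0$. By (4),
$$D'=-H/\rho,\qquad W'=-D\rho,\qquad(D\rho)'=(D^2+W)\rho .$$

We claim that $D(0)\le r(\mu-\sigma(0))$. This is clear if $D(0)\le0$. Otherwise the monotone function $D$ is positive on $[0,a]$, so $W\ge0$. Since $Du=u'+\vartheta u$ and $\vartheta\ge\mu-\sigma(0)$, Lemma 4 gives
$$-D(0)\rho_0\ge\int_0^a(u'+\vartheta u)^2-\rho_a\ge-r(\mu-\sigma(0))\rho_0 .$$

Now sum over the edges, using $\sum_kz_k(0)=0$ and $\sum_k\sigma_k(0)=2\mu$. Strict convexity of $r$ on $[-\mu,\mu]$ yields
$$(N-2)\mu\le N\kappa-2\mu\le\sum_kr(\mu-\sigma_k(0))<r(-\mu)+(N-1)r(\mu).$$
This contradicts (2). ∎

**Proof of Theorem 3(a).** Lemma 7 gives $\Gamma\subset4J$. The function $\Delta(m)=e(m)+m^3/48\le0$ is continuous and vanishes on $\Gamma$.

If $u$ is a ground state of mass $m\in4J$, then testing with multiples of $u$ gives
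$$\Delta(m')\le\Delta(m)+(m^2/16-\omega)(m'-m)+O\big((m'-m)^2\big).$$
By Lemma 8, $\Delta(m')<\Delta(m)$ for $m'$ slightly below $m$.

Suppose $m_1\in\Gamma$, and a ground state exists at some $m_2\in(m_1,4\max J]$. Then $\Delta$ has a negative minimum on $[m_1,m_2]$, attained to the right of $m_1$. A ground state exists at that mass, so $\Delta$ is smaller still just to its left. This contradiction shows that $[m_1,4\max J]\subset\Gamma$. ∎

### 5.4. The critical distance

**Proof of Theorem 3(d).** Given $m$, put $\kappa=1+m/(2N)$. The symmetric function $\sqrt2\kappa\operatorname{sech}(\kappa x+\operatorname{artanh}\kappa^{-1})$ has mass $m$. As $a\to0$, its energy tends to
$$e_0(m)=-\tfrac{2N}3(\kappa^3-1).$$
The inequality $e_0(m)\le-m^3/48$ is equivalent to $(N^2-4)m^2-24Nm-48N^2\le0$, that is, to $m\le m_c$. So each $m<m_c$ has a ground state when $a$ is small.

Now take ground states with $a\to0$ and masses tending to some $m\ge0$. By (11), we may assume that $\omega$ and the $\tau_k$ converge. By (4), $z_k=1-\tau_k+O(a)$ on $(0,a)$. Hence $\rho_k(0)=2(\omega-\tau_k^2)(1+O(a))$, and this expansion can be differentiated in $\tau_k$.

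In the limit, the vertex conditions say that $\sum_k\tau_k=N$ and that all $\tau_k^2$ are equal. Thus $\tau_k^2\ge1$, and (3) gives $m=2N(\kappa-1)$. By (5), the limiting energy is
$$e_0(m)+\tfrac{2N}3(\tau_1^2-1).$$
Comparison with the trial function forces every $\tau_k\to1$. The bound $e(m)\le-m^3/48$ then gives $m\le m_c$. Since $\tau\mapsto\rho(0)$ is injective near $\tau=1$ for small $a$, these ground states are eventually symmetric.

So for any $\eta\in(0,1)$ and small $a$, we have $m_c-\eta\notin\Gamma$ and $m_c+\eta\in\Gamma$, and all ground states of mass at most $m_c+1$ are symmetric. Part (a) and Theorem 2 give $\Gamma=(m_s,4\max J]$ and $m_s\to m_c$.

Finally, $y=2a\max J$ is the largest root of $\alpha(y)=a$. Since $\alpha(y)\sim\nu ye^{-y}$, we get $y\sim\ln(1/a)$. ∎

**Proof of Theorem 3(b).** We have $m\in\Gamma$ exactly when $E(v)>-m^3/48$ for all $v$ of mass $m$. Display the distance as a subscript. For $\lambda>1$, the function $u(x)=\lambda v(\lambda x)$ has mass $\lambda m$, and $E_{a/\lambda}(u)\ge\lambda^3E_a(v)$. So non-existence passes from $a$ to all smaller distances. This defines $a_N$, and $a_N>0$ by (d).

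Let $a=1/2$. Then $\mu\in J$ requires $e^\mu-1<2\mu$, so $\mu<1.26$. Also $\kappa_0>0.73$, so $\mu^2<3\omega_0$. Hence $e(m)<-\omega_0m<-m^3/48$, and $\Gamma=\emptyset$. ∎

**Proof of Theorem 3(c).** For $a>\max\alpha$ the set $J$ is empty. By the scaling argument, it suffices to prove $\Gamma\ne\emptyset$ at $a=\max\alpha=\alpha(y)$. Put $\mu=y/(2a)\in J$.

The superlevel sets of $\alpha$ are intervals, by (2). Direct evaluation gives $\alpha(1.16)>0.12065$, while $\alpha(1.12)$ and $\alpha(1.2)$ are below $0.1206$. Therefore
$$1.12<y<1.2,\qquad\mu=\tfrac32\Big(\cosh y+\sqrt{\cosh^2y-\tfrac23\sinh y}\Big)>4.64,\qquad a<0.13 .$$

Suppose a ground state of mass $4\mu$ exists, with $u_2=u_3\le u_1$. Write $\sigma_2(0)=\eta\mu$, where $0<\eta\le2/3$. Apply (10) with $\theta=\mu$ on the first edge and $\theta=\lambda\mu$ on the others. Lemma 4 then gives
$$E(u)+\tfrac43\mu^3\ge V(\eta,\lambda)\,u(0)^2+4\mu^3\eta\big[(1-\eta)^2-\lambda(\lambda-\eta)\big],$$
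where
$$V=(2\lambda-1)\mu-r\big((2\eta-1)\mu\big)-2r\big((\lambda-\eta)\mu\big).$$

Choose $(\eta,\lambda)$ on the polygonal line through
$$(0,1),\qquad(\tfrac29,\tfrac89),\qquad(\tfrac12,\tfrac45),\qquad(\tfrac23,\tfrac45).$$
On its three sides the square bracket equals $\eta^2/4$, $(7-19\eta)^2/625$ and $(\eta-\frac35)^2$, so it is nonnegative. The function $V$ is concave, and $V(0,1)\ge0$ by (2).

For the other corners, use $r(\theta\mu)\le R(\theta y)$, where
$$R(x)=\frac{e^{-x}}{1-0.13\,(1-e^{-x})/x}$$
is decreasing on $[-2/3,\infty)$. This gives the following bounds.

| $(\eta,\lambda)$ | $(2\lambda-1)\mu$ exceeds | the terms subtracted in $V$ total at most |
|---|---|---|
| $(2/9,\,8/9)$ | $3.60$ | $R(-2/3)+2R(0.74)<3.45$ |
| $(1/2,\,4/5)$ | $2.78$ | $R(0)+2R(0.336)<2.76$ |
| $(2/3,\,4/5)$ | $2.78$ | $R(0.37)+2R(0.149)<2.74$ |

So $V>0$ for $\eta>0$. Then $E(u)>-\frac43\mu^3\ge e(4\mu)$, a contradiction. ∎

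## 6. Discussion

**Distant wells.** Put $\tau=\frac12+\eta$ and $w=1-s^2$. The radicand in $A$ becomes $4\eta^2+(6\eta+4\eta^2)w+(\frac12-\eta)^2w^2$, so $A=-\ln(2\eta)+o(1)$ as $\eta\to0$. Therefore
$$\omega_*=\tfrac14+e^{-a}(1+o(1)),\qquad a\to\infty .$$
To this order, it agrees with the estimate $(3\omega_0-\omega_1)/2$ of [1], where $\omega_1$ is the second linear frequency. In [1] the symmetric branch is referred to as the ground state. Theorem 2 shows that for $m_s<m<m_*$ it is stable but is no longer a ground state.

**The range $a<1$.** The second linear eigenvalue, which disappears at $a=1$, plays no role in Theorem 1. The instability observed in [1] for $a<1$ comes from the nonlinear Dirichlet mode $\chi$ in (7).

**Close wells.** As $\tau\to\infty$ we have $A\sim\tau^{-1}\int_0^1ds/(3-s^2)$. Hence
$$a\sqrt{\omega_*}\to\operatorname{artanh}(1/\sqrt3),\qquad a\to0 .$$
The bifurcation escapes to infinity, consistently with the stability at every mass proved in [5]. The ground state threshold stays finite. Its limit $m_c$ is the mass at which the symmetric state of the vertex problem [4] has the energy of the soliton. For small $a$, the ground state is thus symmetric up to $m_s$, absent on $(m_s,4\max J]$, and asymmetric afterwards.

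## 7. Conclusion and future works

For every $N\ge3$ and $a>0$, the symmetric branch loses stability at the explicit frequency $\omega_*$. The ground state leaves this branch earlier, exactly once and discontinuously. Below a critical distance, the symmetric and asymmetric ground states are separated by a single interval of masses without ground states.

Three questions are not settled here. We have no closed formula for $m_s$ or for the lower end of $\Gamma$. For $N\ge4$ we know only that $0<a_N\le\min(1/2,\max\alpha)$. We have also not proved that the asymmetric ground state is unique up to a permutation of the edges.
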